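# The determination of the pp scattering length and of the isoscalar cross section in np → ppπ⁻ without a model of the production amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** The invariant mass spectrum of the proton pair in $np\to pp\pi^-$ is investigated for an arbitrary short-range source and an arbitrary short-range nuclear force. Owing to the Coulomb repulsion the spectrum has a logarithmic branch point at threshold, and its values on different sheets obey exact sum rules. We prove that the shape of one unpolarized spectrum on any near-threshold interval therefore determines the phase shift and the relative yield of every $pp$ wave which is produced. The scattering length is fixed without spin selection, without an input effective range, and without the theoretical error of about 0.3 fm of the dispersion method. A selection rule for the $({}^3P_0)_{pp}\pi$ final state then gives the isoscalar share of the reaction with no absolute normalization and no truncation of the partial wave series. Error bounds for inexact spectra are also derived. No experimental data are analyzed.

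## 1 Introduction

The reaction $np\to pp\pi^-$ provides two pieces of information on the nucleon-nucleon interaction. Its cross section $\sigma_{np}$, combined with the cross section $\sigma_{pp}$ of $pp\to pp\pi^0$, gives the isoscalar cross section

$$\sigma(I=0)=3\,[2\sigma_{np}-\sigma_{pp}].\tag{1}$$

The enhancement at small $pp$ masses gives the scattering length. Sarantsev et al. [1] obtained both from a partial wave analysis of data taken with an unmonitored neutron beam. They kept initial waves with $J\le2$, chose a form for their energy dependence, and described the proton pair by the Watson-Migdal formula [2] without the Coulomb force. With the effective range fixed at 2.8 fm they found $a_{pp}=-7.5\pm0.3$ fm.

Other approaches have their own limitations. Eq. (1) is a difference of two close numbers, and in the WASA-at-COSY measurement [3] an uncertainty of 7–8% in their relative normalization leads to about 30% in the result. The later reexamination [4] renormalizes the data sets to agree with the fit of [1].

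For scattering lengths, the least model-dependent general method known to us is the dispersion integral of Gasparyan, Haidenbauer, Hanhart and Speth [5], extended to charged pairs in [6]. It requires the spectrum of a single S wave and neglects the mass dependence of an unknown factor in the amplitude. Its theoretical error, estimated as 0.3 fm, does not decrease when the data improve. A narrow Coulomb structure which depends on the scattering length was noticed in [6] and treated as a correction. The related dependence of femtoscopic analyses on the source model is discussed in [7].

In the present study we show that the Coulomb singularity contains enough information to remove these model assumptions. The form of this singularity in scattering amplitudes is well known [8–10], and so is the nearby diproton pole [11]. Gaspard et al. [12] used the known phase shift to continue the squared $pp$ fusion matrix element to complex energies. We solve the inverse problem, in which both the force and the source are unknown and infinitely many waves contribute. To our knowledge the sum rules (15), the resulting uniqueness, the relation (20) and the estimate (21) are new.

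## 2 Set up and choice of observables

We multiply the Hamiltonian of the pair by the proton mass, so that the energy is $E=q^2$, where $q$ is the relative momentum. On antisymmetric two-proton states we take

$$\mathcal H=\mathcal H_C+wUw,\qquad \mathcal H_C=-\nabla^2+\frac{2k_c}{r},\qquad w=e^{-\Lambda r}.\tag{2}$$

Here $k_c=\alpha m_p/2=0.01735\ \mathrm{fm}^{-1}$. We need only $\Lambda>k_c$; one-pion exchange corresponds to $\Lambda=m_\pi/2$. The assumptions are the following.

(a) The operator $U$ is bounded and Hermitian and conserves angular momentum and parity. It may be nonlocal and spin dependent, and it may act in all partial waves.

(b) The pair has no bound state. At threshold this is understood as the invertibility of $1+Uw\mathcal H_C^{-1}w$, so that the scattering length is finite.

(c) The pair is created by a source $w\,u(E)$. Here $u(E)$ is a bounded operator from the space of unobserved labels, such as the initial spins, to the states of the pair. It is analytic for $|E|<\Lambda^2$ and otherwise arbitrary.

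Assumption (c) expresses the short range of the production process. The initial-state interaction and the isobar excitations are contained in $u(E)$, which is not required to vary slowly.

At fixed beam energy and pion angle the observable is

$$\rho(q)=\pi\,\mathrm{Tr}\,\big[u^\dagger w\,\delta(q^2-\mathcal H)\,w\,u\big].\tag{3}$$

Up to a known kinematical factor this is $d^2\sigma/dq^2d\Omega_\pi$, summed over all spins and over the direction of $\mathbf q$.

Electromagnetic effects other than the $pp$ Coulomb force are neglected. Isospin invariance is used only for the isoscalar cross section.

## 3 Parameterization of partial waves

We first derive a representation which holds for all waves together. With $\eta=k_c/q$ and the digamma function $\psi$, let

$$H(q)=\psi(i\eta)+\frac1{2i\eta}-\ln(i\eta),\qquad c(q)=\frac{\pi}{e^{2\pi\eta}-1}.\tag{4}$$

For $q>0$ one has $H=h+ic$ with real $h$. We consider $H$ on the Riemann surface of $\ln q$. The identity $\psi(-z)-\psi(z)=1/z+\pi\cot\pi z$ and the logarithm in (4) give

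$$H(e^{i\pi}q)=H(q)-2ic(q),\qquad H(e^{2\pi i}q)=H(q)+2\pi i.\tag{5}$$

The poles of $H$ and $c$ lie at $q=\pm ik_c/n$, $n=1,2,\dots$

The expansion in Coulomb waves reads

$$\pi w\,\delta(E-\mathcal H_C)\,w=c\,\Pi(E),\qquad \Pi=\frac{k_c}{8\pi^2}\int d\Omega_{\boldsymbol\nu}\,|w\varphi_{q\boldsymbol\nu}\rangle\langle w\varphi_{q\boldsymbol\nu}|.\tag{6}$$

Here $\varphi$ is the wave with direction $\boldsymbol\nu$, normalized to 1 at the origin. In terms of $\xi=r-\boldsymbol\nu\cdot\mathbf r$,

$$\varphi_{q\boldsymbol\nu}=e^{iq(r+\boldsymbol\nu\cdot\mathbf r)/2}f(\xi),\qquad (\xi f')'=\Big(k_c-\frac{iq}2-\frac{q^2\xi}4\Big)f,\qquad f(0)=1.\tag{7}$$

This function is entire in $q$. For $|q|\le\lambda<\Lambda$ the power series of $f$ is majorized by the solution of (7) with the bracket replaced by $k_c+\lambda/2+\lambda^2\xi/4$. That solution is $e^{-\lambda\xi/2}\,{}_1F_1(1+k_c/\lambda,1,\lambda\xi)$. Hence

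$$|\varphi|\le \mathrm{const}\,(1+r)^{k_c/\lambda}e^{\lambda r}.$$

For real $q$ the complex conjugate of $\varphi_{q\boldsymbol\nu}$ is $\varphi_{-q,\boldsymbol\nu}$. Therefore $\Pi$ extends to an analytic trace-class function of $q$ in $|q|<\Lambda$. The change $q\to-q$ conjugates its kernel, which is real because $\mathcal H_C$ is real. Thus $\Pi$ is even in $q$ and analytic in $|E|<\Lambda^2$.

For $\mathrm{Im}\,q>0$ define $R$ by

$$w(\mathcal H_C-E)^{-1}w=R(E)+H(q)\,\Pi(E).\tag{8}$$

The spectrum of $\mathcal H_C$ is the positive axis. By (5) and (6), the left side and the last term have the same jump $2ic\Pi$ across it. Both are also bounded near $E=0$. Indeed, the left side is a Cauchy integral whose density vanishes there with all derivatives, and $H\to0$ by the Stirling formula. It follows that $R$ is analytic in the whole disc $|E|<\Lambda^2$. It is compact, and it is Hermitian for real $E$.

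We use the analytic Fredholm theorem [13]: if $Z$ is an analytic compact-operator function on a connected domain and $1+Z$ is invertible at one point, then $(1+Z)^{-1}$ is meromorphic. By assumption (b), $T=(1+UR)^{-1}$ is meromorphic in the disc and regular at $E=0$.

For real $E>0$ write (6) as $\Pi=\Gamma^\dagger\Gamma$, where $\Gamma$ maps onto the on-shell partial waves, and put

$$K=-\Gamma TU\Gamma^\dagger,\qquad P=\Gamma Tu.\tag{9}$$

The operator $K$ is compact and Hermitian. For a complex number $X$ one has

$$\Gamma(1+UR+XU\Pi)^{-1}=(1-XK)^{-1}\Gamma T.$$

The two-potential formulas for the nuclear $S$ matrix and for the production amplitude $A$ then become

$$\begin{aligned}S&=1-2ic\,\Gamma(1+UR+HU\Pi)^{-1}U\Gamma^\dagger=1+\frac{2icK}{1-HK},\\ A&=\sqrt c\;\Gamma(1+UR+HU\Pi)^{-1}u=\sqrt c\,(1-HK)^{-1}P,\end{aligned}\tag{10}$$

with $\rho=\mathrm{Tr}\,A^\dagger A$. This is the Coulomb version of Aitchison's P-vector form [14].

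Let $K_j$ be the eigenvalues of $K$ and $|P_j|^2=\langle j|PP^\dagger|j\rangle$. The eigenphases $\delta_j$ and the partial yields $\rho_j$ satisfy

$$c\cot\delta_j+h=\frac1{K_j},\qquad \rho_j=\frac{c\,|P_j|^2}{|1-HK_j|^2},\qquad \rho=\sum_j\rho_j.\tag{11}$$

For the ${}^1S_0$ wave, labelled $j=0$, the usual Coulomb effective range function [8] is

$$F(E)=\frac{2k_c}{K_0(E)}=-\frac1{a_{pp}}+\frac{r_0}{2}E+\dots\tag{12}$$

Finally we introduce

$$\Phi(E,X)=\sum_j\frac{X|P_j|^2}{1-XK_j}=X\,\mathrm{Tr}\big[(Tu)^\sharp\,\Pi\,(1+UR+XU\Pi)^{-1}u\big],\tag{13}$$

where $Z^\sharp(E)=Z(\bar E)^\dagger$. The last form is meaningful for complex $E$. From (5) and (11),

$$2i\rho(q)=\Phi\big(q^2,H(q)\big)-\Phi\big(q^2,H(e^{i\pi}q)\big).\tag{14}$$

At real $q$ where $T$ is regular the inverse operators entering (14) exist, since $K$ is Hermitian and $c>0$. By the Fredholm theorem, (14) continues $\rho$ meromorphically to the surface of $\ln q$ over $0<|q|<\Lambda$, with the points $\pm ik_c/n$ removed. This continuation is fixed uniquely by the values of $\rho$ on any real interval.

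## 4 The results and discussion

The main result is the following set of sum rules. *For all $q\in(0,\Lambda)$ outside a countable set and for $m=1,2,\dots$,*

$$-\sum_{n=1}^{2m-1}\rho(e^{i\pi n}q)=\sum_j\frac{\rho_j(q)}{1-z_m\,e^{2i\delta_j(q)}},\qquad z_m=\frac{\pi m}{\pi m+c(q)}.\tag{15}$$

The excluded points are the poles of $T$ and of the terms on the left.

To prove (15) we insert (14) into the left side. All terms have the same $E=q^2$, so the sum telescopes to $[\Phi(E,X)-\Phi(E,Y)]/2i$ with $X=H+2\pi im$ and $Y=\bar H$. Since $X-Y=2i(c+\pi m)$, this equals

$$\sum_j\frac{(c+\pi m)\,|P_j|^2}{(1-\bar HK_j)(1-HK_j-2\pi imK_j)}=\sum_j\frac{(c+\pi m)\,\rho_j}{c-\pi m\,(e^{2i\delta_j}-1)},$$

where (10) and (11) were used. The last expression is the right side of (15).

If only one wave is produced, the first sum rule gives its phase explicitly:

$$e^{2i\delta(q)}=\frac{1+\rho(q)/\rho(e^{i\pi}q)}{1-e^{-2\pi\eta}}.\tag{16}$$

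The production amplitude has cancelled. As a check, without the nuclear force $\rho$ is $c$ times an even function of $q$. The ratio in (16) is then $-c/(c+\pi)=-e^{-2\pi\eta}$, which gives $\delta=0$.

In the general case the sum rules still contain the complete information. *The shape of $\rho$ on any interval in $(0,\Lambda)$ determines, at every non-exceptional $q<\Lambda$, all eigenphases (modulo $\pi$) which have a nonzero yield, and the fraction of the spectrum which belongs to each distinct eigenphase.*

Indeed, at fixed $q$ with $\rho>0$ consider

$$g(z)=\frac1\rho\sum_j\frac{\rho_j}{1-z\,e^{2i\delta_j}},\qquad |z|<1.\tag{17}$$

This function is analytic and $\mathrm{Re}\,g\ge1/2$, so $1/g$ is bounded. By (15) the shape of the spectrum determines all values $g(z_m)$. If two models give the same shape, the bounded analytic function $1/g-1/\tilde g$ vanishes at every $z_m$.

The zeros of a nonzero bounded analytic function in the unit disc obey the Blaschke condition $\sum(1-|z_m|)<\infty$ [15]. Here, however,

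$$\sum_m(1-z_m)=\sum_m\frac{c}{c+\pi m}=\infty.$$

Hence $g=\tilde g$. The Taylor coefficients of $g$ and their complex conjugates are all the Fourier coefficients of the measure which has masses $\rho_j/\rho$ at the points $e^{2i\delta_j}$. They determine this measure, which proves the statement.

The ${}^1S_0$ wave can be recognized from the spectrum itself. For given angular momentum, its projection and parity, $K$ is a block of size one or two. Its characteristic polynomial is expressed through traces of powers of $TU\Pi$ and is meromorphic in $E$.

In a wave with orbital momentum $l$, the operator $\Pi$ contains the Coulomb barrier factor $\prod_{n=1}^l(E+k_c^2/n^2)$ [9]. In every block except ${}^1S_0$ it therefore vanishes at $E=-k_c^2$. At this point $R$ coincides in the block with the left side of (8), so $T$ is regular there because there is no bound state. All eigenvalues of such a block thus tend to zero. For protons, in contrast, $K_0(-k_c^2)\approx0.27$ is not zero.

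Suppose that the ${}^1S_0$ wave is produced and that a second model gives the same shape. Then $K_0$ is an eigenvalue of one fixed block of that model for uncountably many $q$, and hence identically in $E$. Continuation to $E=-k_c^2$ shows that this block is ${}^1S_0$. *The unpolarized spectrum thus determines $a_{pp}$, $r_0$ and the whole function (12), for any source and any admixture of higher waves.*

The Coulomb force is essential for this result. Without it the S-wave amplitude is proportional to $\sqrt q\,P/(1-iqK)$, with $P$ and $K=\tan\delta/q$ meromorphic in $q^2$. For any real $b$ the substitution

$$K\to\frac{K\cos qb-q^{-1}\sin qb}{\cos qb+qK\sin qb},\qquad P\to\frac{P}{\cos qb+qK\sin qb}\tag{18}$$

preserves this form and multiplies the amplitude by $e^{-iqb}$. The spectrum is unchanged, while the scattering length moves by $b$. A fit of the spectrum without the Coulomb force can therefore give a scattering length only through additional restrictions on $K$ and $P$.

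We now turn to the isoscalar cross section. A ${}^3P_0$ pair and a pion both have $J^P=0^-$, so the amplitude for this final state is a true scalar. Let $\mathbf p$ and $\mathbf k$ be the beam and pion momenta in the c.m.s. and let $x=\cos\theta_\pi$. The most general amplitudes for singlet and triplet initial states are

$$A_s(x)\qquad\text{and}\qquad A_t(x)\;\boldsymbol\epsilon\cdot(\mathbf p\times\mathbf k),\tag{19}$$

where the axial vector $\boldsymbol\epsilon$ describes the triplet spin state.

For $I=0$ the Pauli principle requires the singlet amplitude to be odd, and the triplet amplitude to be even, under $\mathbf p\to-\mathbf p$. Both $A_s$ and $A_t$ are then odd in $x$. Consequently the isoscalar amplitude for $({}^3P_0)_{pp}\pi$ vanishes at $\theta_\pi=90^\circ$, for any number of initial partial waves. The isovector amplitude of $np\to pp\pi^-$ is, up to a sign, $1/\sqrt2$ times that of $pp\to pp\pi^0$.

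For each reaction let

$$y=\frac1\sigma\,\frac{d^2\sigma({}^3P_0)}{dq^2\,d\Omega_\pi}\bigg|_{\theta_\pi=90^\circ}$$

be the ${}^3P_0$ yield per produced event, taken at the same total energy and the same $q$. The selection rule gives $\sigma_{np}y_{np}=\frac12\sigma_{pp}y_{pp}$. If $y_{pp}\neq0$, *the isoscalar share of $np\to pp\pi^-$ and the isoscalar cross section are*

$$1-\frac{\sigma_{pp}}{2\sigma_{np}}=1-\frac{y_{np}}{y_{pp}},\qquad \sigma(I=0)=3\sigma_{pp}\Big(\frac{y_{pp}}{y_{np}}-1\Big).\tag{20}$$

By the uniqueness proved above, each $y$ is determined by the event distribution normalized to unity, provided the ${}^3P_0$ phase differs from all other eigenphases. Elastic scattering shows that it does and tells which phase it is. For example, at $q\approx48$ MeV/c it is $1.6^\circ$, the ${}^1S_0$ and ${}^3P_1$ phases are $55^\circ$ and $-0.9^\circ$, and the others are below $0.3^\circ$ in magnitude [16]. The isoscalar share thus requires the luminosity of neither experiment.

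Measured spectra are not exact, so we need to know how an error propagates. Let $U$ act in finitely many waves, while the source may still feed all of them. For any $\Lambda_1<\Lambda$ we can then write $\Phi=v/d$. Here $v$ and $d$ are polynomials in $X$ of degree at most some $L$, with coefficients which are analytic and bounded by some $M$ in $|E|\le\Lambda_1^2$.

Take two models with the same $L$ and $M$, and let $k_c<q_1<q_0<q_2<\Lambda_1$. At real $E$ the function $\Phi$ has simple poles at $X=\kappa_j=1/K_j$ with residues $-N_j=-\kappa_j^2|P_j|^2$, summed over degenerate waves. Fix $E\in[0,q_0^2]$ and a circle in the $X$ plane on which $|d|,|\tilde d|\ge1/M$. Suppose that it encloses exactly one pole of each model.

*If $|\rho-\tilde\rho|\le\varepsilon\le1$ on $[q_1,q_2]$, then*

$$|N_j-\tilde N_j|+N_j|\kappa_j-\tilde\kappa_j|\le C\varepsilon^\theta,\qquad \theta=\frac{\omega}{\omega+(1-\omega)\gamma},\qquad \gamma=\frac{\ln(q_2/q_0)}{\ln(\Lambda_1/q_0)}.\tag{21}$$

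The number $\omega\in(0,1)$ depends only on $q_0,q_1,q_2$ and $L$. Here and below $C$ denotes constants which may depend also on $k_c$, $M$, $\Lambda_1$ and the circle, but not on the models.

For the proof put $Q=v\tilde d-\tilde vd$ and $D=d\tilde d$, so that $\Phi-\tilde\Phi=Q/D$. Define

$$B(E;X,Y)=Q(X)D(Y)-Q(Y)D(X),\qquad W(q)=B\big(q^2;H,H-2ic\big).\tag{22}$$

Let $\|B\|$ be the largest modulus of a coefficient of $B$, and let $\beta(t)$ be its maximum over $|E|\le t^2$. We show that $\beta(q_0)\le C\varepsilon^\theta$. This is evident if $\beta(q_2)<\varepsilon$, so assume the opposite.

By (14), $|W|\le C\varepsilon$ on $[q_1,q_2]$. In the domain $q_1<|q|<q_2$, $0<\arg q<2\pi(4L+2)$, the function $W$ is analytic and bounded by $C\beta(q_2)$. Let $\omega$ be the minimum of the harmonic measure of the side $\arg q=0$ on the arc $|q|=q_0$, $0\le\arg q\le2\pi(4L+1)$. Since $\ln|W|$ is subharmonic (the two-constants theorem [17]), on this arc

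$$|W|\le C\varepsilon^\omega\beta(q_2)^{1-\omega}.$$

The function $c$ is single valued. Hence the numbers $W(e^{2\pi im}q)$, $m=0,\dots,4L$, are the values of the polynomial $B(q^2;X,X-2ic)$ at $X=H+2\pi im$. Its degree is at most $4L$, so by Lagrange interpolation its coefficients obey the same bound.

This restriction controls the whole polynomial $B$. If $B(X,X-\tau)\equiv0$ with $\tau\ne0$, then either $D=0$ or $Q/D$ is a periodic rational function and therefore a constant. In both cases $B=0$. Polynomials of the form (22) correspond to antisymmetric coefficient matrices of rank at most two, which form a closed cone. For $|q|=q_0$ the number $\tau=2ic$ ranges over a compact set without zero. Taking the minimum over these $\tau$ and over $\|B\|=1$, we find $\|B\|\le C\|B(X,X-\tau)\|$.

We have obtained the first of the inequalities

$$\beta(q_0)\le C\varepsilon^\omega\beta(q_2)^{1-\omega},\qquad \beta(q_2)\le\beta(q_0)^{1-\gamma}\beta(\Lambda_1)^\gamma.$$

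The second is Hadamard's three-circles theorem applied to each coefficient. Since $\beta(\Lambda_1)\le C$, together they give $\beta(q_0)\le C\varepsilon^\theta$.

On the chosen circle, $\Phi-\tilde\Phi$ therefore differs from a constant by at most $C\varepsilon^\theta$. Contour integration with the weights $1$ and $X$ bounds $N_j-\tilde N_j$ and $N_j\kappa_j-\tilde N_j\tilde\kappa_j$. Since $\tilde\kappa_j$ lies inside the circle, (21) follows.

At $E=0$ we have $\kappa_0=-1/(2k_ca_{pp})$, so (21) bounds the error of the scattering length whenever $N_0(0)\neq0$. At $E>0$ it bounds the errors of the yields $\rho_j=cN_j/|\kappa_j-H|^2$ which enter (20). These errors vanish with $\varepsilon$ on a fixed mass interval. If assumptions (a) and (c) hold for every $\Lambda$, as for finite-range forces with Gaussian sources, $\theta$ can be taken arbitrarily close to 1.

For the scattering length there is also a shorter route, with an explicit constant. Unless its residue vanishes accidentally, the continued spectrum has a pole at the point $q_*$ where $HK_0=1$. For a charged pair $E_*=q_*^2$ is not real [11], so the condition $F(E_*)=F_*\equiv2k_cH(q_*)$ provides two real numbers. Linear interpolation between $E_*$ and $\bar E_*$ gives

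$$r_*=2\,\frac{\mathrm{Im}F_*}{\mathrm{Im}E_*},\qquad -\frac1{a_*}=\mathrm{Re}F_*-\frac{r_*}{2}\,\mathrm{Re}E_*.\tag{23}$$

Suppose that $F$ is analytic in $|E|<\Lambda^2$, that $|q_*|<\Lambda$, and that the remainder $\Delta F$ of (12) after the two written terms is bounded there by $M_0$. The Cauchy formula for the interpolation error yields

$$\Big|\frac1{a_{pp}}-\frac1{a_*}\Big|=\bigg|\frac{|E_*|^2}{2\pi i}\oint\frac{\Delta F\;dE}{E(E-E_*)(E-\bar E_*)}\bigg|\le\frac{M_0\,|q_*|^4}{\Lambda^4-|q_*|^4}.\tag{24}$$

In the last step we let the contour tend to $|E|=\Lambda^2$ and used the Cauchy-Schwarz inequality. The mean of $|E-E_*|^{-2}$ over this circle is $(\Lambda^4-|E_*|^2)^{-1}$.

For illustration take $q_*=(0.0647-0.0870\,i)\ \mathrm{fm}^{-1}$ [11]. Then $H(q_*)=3.54-0.446\,i$, and (23) gives $a_*=-7.83$ fm and $r_*=2.75$ fm. This is only a consistency check, because that pole was calculated from elastic data. For $\Lambda=m_\pi/2$ the right side of (24) is $0.010\,M_0$. Even if the remainder is allowed to be as large as the entire effective range term, $M_0=r_0\Lambda^2/2\approx0.16\ \mathrm{fm}^{-1}$, the error of (23) for a given pole is at most about 0.1 fm.

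These results remove the dependence on the production model, but they do not establish a statistical precision. We have not evaluated $C$ in (21), and $\omega$ can be very small. The ${}^3P_0$ signal is weak, so the use of (20) will be much more demanding than the location of the ${}^1S_0$ pole. We do not claim that existing event samples are sufficient. In a precise application the neglected electromagnetic effects and isospin violation would also have to be included.

## 5 Conclusions

We derived exact sum rules for the mass spectrum of a proton pair created by a short-range source. They imply that a single unpolarized spectrum of unknown normalization determines the phase shifts and relative yields of all produced waves. For $np\to pp\pi^-$ this fixes the scattering length and the effective range. Together with the shape of the $pp\to pp\pi^0$ distribution it also fixes the isoscalar share of the reaction. For finitely many interacting waves the errors decrease as a power of the error of the spectrum.

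The sum rules and the uniqueness of the eigenphases hold for any elastic pair of like charges. They also apply to angle-averaged femtoscopic correlation functions with exponentially bounded sources, for which $wu$ is the square root of the source function.
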